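\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the inverse sieve theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Walsh's theorem that a large set $S\subseteq\{0,\dots,N\}^d$ occupying $O(p^k)$ residue classes modulo every prime $p$, where $k<d$, lies mostly on a hypersurface of bounded degree. The proof needs no induction on the dimension, and it shows that the hypersurface can be chosen to miss at most $N^{k-1+\varepsilon}$ points of $S$.
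\end{abstract}

\maketitle

\section{Introduction}

Sieve methods bound the size of a set in terms of the number of residue classes it occupies modulo primes. The familiar large sets that occupy few classes, such as the squares or the integer points of a variety, are of algebraic origin. The \emph{inverse sieve problem}, raised by Croot and Elsholtz (see \cite{CL}) and by Helfgott and Venkatesh \cite{HV}, asks whether this is always so.

For a positive integer $N$, put $[N]=\{0,\dots,N\}$. A variety of dimension $k$ has $O(p^k)$ points modulo $p$, so it is natural to study subsets of $[N]^d$ that occupy $O(p^k)$ classes for some $k<d$. Helfgott and Venkatesh treated $d=2$ and conjectured the general case, which was proved by Walsh \cite[Theorem 1.1]{W1}.

\begin{theorem}[Walsh]\label{main}
Given integers $0\le k<d$ and reals $\varepsilon,\alpha,\eta>0$, there is $C=C(d,k,\varepsilon,\alpha,\eta)$ with the following property. If $S\subseteq[N]^d$ occupies fewer than $\alpha p^k$ residue classes modulo each prime $p$, then either
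\begin{enumerate}[(i)]
\item $|S|\ll_{d,k,\varepsilon,\alpha}N^{k-1+\varepsilon}$, or
\item more than $(1-\eta)|S|$ points of $S$ are zeros of a nonzero $f\in\Z[x_1,\dots,x_d]$ whose degree is at most $C$ and whose coefficients are at most $N^C$ in absolute value.
\end{enumerate}
\end{theorem}

Our aim is to give a simpler proof. It leads to a stronger statement, in which the parameter $\eta$ disappears.

\begin{theorem}\label{strong}
Given integers $0\le k<d$ and reals $\varepsilon,\alpha>0$, there is $C=C(d,k,\varepsilon,\alpha)$ with the following property. If $S\subseteq[N]^d$ occupies at most $\alpha p^k$ residue classes modulo each prime $p$, then all but at most $N^{k-1+\varepsilon}$ points of $S$ are zeros of a nonzero $f\in\Z[x_1,\dots,x_d]$ whose degree is at most $C$ and whose coefficients are at most $N^C$ in absolute value.
\end{theorem}

The examples in \cite[\S5]{W1} show that $\varepsilon$ cannot be taken to be $0$. Iterating Theorem \ref{main} reaches an exceptional set of this size only with degree $O(\log N)$.

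Walsh's proof finds a bounded ``characteristic'' subset of $S$, such that a small polynomial vanishing there vanishes on a positive proportion of $S$. This takes one induction on the dimension to produce generic subsets, an analysis of how the sections of $S$ overlap modulo primes, and a second induction to assemble the characteristic set. The extension to global fields by Menconi, Paredes and Sasyk \cite{MPS} follows the same strategy.

We avoid this construction by first asking for much less, namely a polynomial of bounded degree vanishing on a proportion $N^{-\delta}$ of $S$. Two applications of the pigeonhole principle provide one. We remove its zeros and repeat. By a form of Gallagher's larger sieve \cite{G}, each large piece removed uses up $\gg p^k$ new residue classes on average, so the process ends after boundedly many steps.

The ingredients have precedents. Lemma \ref{polylog} is a variant of the main theorem of Walsh's later paper \cite{W2}, here proved without random sampling. Lemma \ref{local} is a form of Heath-Brown's $p$-adic version \cite{HB} of the Bombieri--Pila method \cite{BP}. In it we use pigeonholing instead of determinants, as Wilkie \cite{Wi} does in the real setting, and we handle singular points by differentiating, as in \cite[Lemma 9]{BHB}. Proposition \ref{sieve} takes the place of Walsh's genericity lemma \cite[Lemma 3.4]{W1}, which also applies the larger sieve one coordinate at a time. For a different problem in the plane, Xu \cite[\S4]{X} likewise starts from an auxiliary curve of growing degree and then counts its rich components with the larger sieve. None of these results is assumed below.

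In \S\ref{conditional} we state two propositions and deduce both theorems from them. The propositions are proved in \S\ref{sievesection} and \S\ref{piecesection}, which completes the proof. In \S\ref{further} we show that the same argument works with fewer primes.

\section{A conditional proof of Theorems \ref{main} and \ref{strong}}\label{conditional}

\subsection{Notation}

The letters $p,q$ denote primes, and $[S]_p$ is the image of $S$ in $(\Z/p\Z)^d$. For a finite set $P$ of primes, put $w(P)=\sum_{p\in P}(\log p)/p$. The only facts about primes that we need are Mertens' estimate and the prime number theorem:
\[
\sum_{p\le Y}\frac{\log p}{p}=\log Y+O(1),\qquad \sum_{p\le Y}\log p\sim Y .
\]
Saying that $N$ is \emph{large} means that it exceeds a threshold depending only on the fixed numerical parameters, and never on the sets or polynomials involved. We borrow the following term from \cite{W2}.

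\begin{definition}
A polynomial in $\Z[x_1,\dots,x_d]$ has \emph{complexity at most $r$} if it is nonzero, its degree is at most $r$, and its coefficients are at most $N^r$ in absolute value.
\end{definition}

Let $r$ be a positive integer and $N>d+1$. The number $\binom{r+d}{d}$ of monomials of degree at most $r$ lies between $r^d/d!$ and $(d+1)^r$. So if $f$ has complexity at most $r$, the absolute values of its coefficients sum to less than $N^{2r}$. It follows that
\begin{equation}\label{size}
|f(x)|<N^{3r}\qquad(x\in[N]^d),
\end{equation}
and that a product of at most $K$ such polynomials has complexity at most $2Kr$.

\subsection{Removing algebraic pieces}\label{removing}

The first proposition finds a fairly large piece of an ill-distributed set on a hypersurface of bounded degree.

\begin{proposition}\label{piece}
Let $d\ge2$, $\alpha>0$ and $0<\delta\le1$. There is a positive integer $r=r(d,\delta)$ such that the following holds for large $N$. If $S\subseteq[N]^d$ satisfies $|[S]_p|\le\alpha p^{d-1}$ for every $p$, then some polynomial of complexity at most $r$ vanishes on at least $N^{-\delta}|S|$ points of $S$.
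\end{proposition}

The second says that a large set occupies many classes, even if we discard those on which a given polynomial vanishes. Given $Q$, we choose a prime $p\le Q$ at random with probability proportional to $(\log p)/p$, and write $\E_p$ for the expectation.

\begin{proposition}\label{sieve}
Let $1\le k\le d$ and $\gamma,B>0$. Let $N$ be large and put $Q=N^\gamma$. Suppose that $T\subseteq[N]^d$ has $|T|>(4dN)^{k-1}Q^d$, and that $g\in\Z[x_1,\dots,x_d]$ satisfies $0<|g(x)|\le N^B$ for all $x\in T$. Let $\nu(p)$ be the number of classes in $[T]_p$ at which $g\not\equiv0\pmod p$. Then
\[
\E_p\,\frac{\nu(p)}{p^k}\ \ge\ c:=\frac14\Big(\frac{\gamma}{8k}\Big)^k .
\]
\end{proposition}

It is essential that $c$ does not depend on $B$, which affects only how large $N$ must be.

\begin{proof}[Proof of Theorem \ref{strong} assuming Propositions \ref{piece} and \ref{sieve}]
The polynomial
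\begin{equation}\label{trivial}
x_1(x_1-1)\cdots(x_1-N)
\end{equation}
vanishes on $[N]^d$ and has bounded complexity when $N$ is bounded, so we may assume that $N$ is large. If $k=0$, taking $p>N$ shows that $|S|\le\alpha$, and we use $f=\prod_{s\in S}(x_1-s_1)$. We may therefore assume that $k\ge1$, and also that $\varepsilon\le1$.

Let $r$ be given by Proposition \ref{piece} with $\delta=\varepsilon/3$. Let $Q$ and $c$ be as in Proposition \ref{sieve} with $\gamma=\varepsilon/(2d)$, and put $K=\lfloor\alpha/c\rfloor+1$. We choose $f_1,\dots,f_K$ in turn. Given $f_1,\dots,f_{i-1}$, put
\[
g_i=f_1\cdots f_{i-1},\qquad S_i=\{x\in S:g_i(x)\ne0\},
\]
where $g_1=1$. Since $k\le d-1$, Proposition \ref{piece} gives a polynomial $f_i$ of complexity at most $r$ that vanishes on a set $Z_i\subseteq S_i$ with $|Z_i|\ge N^{-\varepsilon/3}|S_i|$. As $g_K$ has complexity at most $2Kr$, it suffices to show that $|S_K|\le N^{k-1+\varepsilon}$.

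Suppose not. Then for every $i\le K$ we have $S_i\supseteq S_K$, so
\[
|Z_i|>N^{k-1+2\varepsilon/3}>(4dN)^{k-1}Q^d .
\]
By \eqref{size}, Proposition \ref{sieve} applies to $Z_i$ and $g_i$ with $B=3Kr$. Let $\nu_i(p)$ be the corresponding number of classes. At a class counted by $\nu_i(p)$, the first of $f_1,\dots,f_K$ to vanish modulo $p$ is $f_i$. Hence no class is counted for two values of $i$, and
\[
\nu_1(p)+\dots+\nu_K(p)\le|[S]_p|\le\alpha p^k .
\]
Dividing by $p^k$ and taking expectations gives $Kc\le\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|S|>N^{k-1+\varepsilon}$, since otherwise (i) holds. Theorem \ref{strong}, applied with $\varepsilon/2$, gives a polynomial of bounded complexity that vanishes at all but fewer than $N^{-\varepsilon/2}|S|$ points of $S$. This proves (ii) if $N\ge\eta^{-2/\varepsilon}$. For smaller $N$ we use \eqref{trivial}.
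\end{proof}

\section{The larger sieve, one coordinate at a time}\label{sievesection}

In this section we prove Proposition \ref{sieve}, keeping its notation. For $x\in T$ and $0\le j\le d$, let
\[
T_j(x)=\{z\in T: z_1=x_1,\dots,z_j=x_j\},
\]
so that $T=T_0(x)\supseteq\dots\supseteq T_d(x)=\{x\}$. For $1\le j\le d$, let $\beta_j(x,p)\in(0,1]$ be the proportion of points $z\in T_{j-1}(x)$ with $z_j\equiv x_j\pmod p$. We give $x$ the weight
\[
W(x,p)=\frac1{|T|}\prod_{j=1}^d\frac1{\beta_j(x,p)} .
\]

\begin{lemma}\label{weights}
The points of $T$ in any one class $\mathbf a\in(\Z/p\Z)^d$ have total weight at most $1$.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_d$ at random as follows. Given $y_1,\dots,y_{j-1}$, pick $z$ uniformly among the points of $T$ that begin with these coordinates and satisfy $z_j\equiv a_j\pmod p$, and set $y_j=z_j$. If there is no such point, stop with no output. A point $x\in T$ in the class $\mathbf a$ is the output with probability
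\[
\prod_{j=1}^d\frac{|T_j(x)|}{\beta_j(x,p)\,|T_{j-1}(x)|}=W(x,p),
\]
and these probabilities sum to at most $1$.
\end{proof}

Call $j$ a \emph{splitting index} for $x$ if $|T_{j-1}(x)|/|T_j(x)|\ge Q$.

\begin{lemma}\label{splitting}
At least half of the points of $T$ have at least $k$ splitting indices.
\end{lemma}

\begin{proof}
Fix $j$. Each set $T_{j-1}(x)$ is partitioned by the $j$th coordinate into at most $N+1\le2N$ parts. The parts of size less than $|T_{j-1}(x)|/(4dN)$ make up a proportion at most $1/(2d)$ of it. Summing over these sets and over $j$, we see that for at least half of the $x\in T$, all $d$ ratios $|T_{j-1}(x)|/|T_j(x)|$ are at most $4dN$. The product of the ratios is $|T|>(4dN)^{k-1}Q^d$, so for such $x$ at least $k$ of them are at least $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
Fix a point $x\in T$ with at least $k$ splitting indices, and let $j$ be one of them. We use Gallagher's observation \cite{G} that if $z_j\ne x_j$, then $\sum_{p\mid z_j-x_j}\log p\le\log N$. The points with $z_j=x_j$ form a proportion at most $1/Q$ of $T_{j-1}(x)$. Averaging over $z\in T_{j-1}(x)$ therefore gives
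\[
\sum_{p\le Q}\beta_j(x,p)\log p\le\log N+\frac1Q\sum_{p\le Q}\log p\le\log N+2 .
\]
Dividing by $\sum_{p\le Q}(\log p)/p=\gamma\log N+O(1)$, we obtain
\begin{equation}\label{mean}
\E_p\,\big[p\,\beta_j(x,p)\big]\le2/\gamma .
\end{equation}
By Markov's inequality, $\beta_j(x,p)>8k/(\gamma p)$ with probability at most $1/(4k)$. Moreover
\[
\sum_{p\mid g(x)}\frac{\log p}p\le\sum_{p\le\log N}\frac{\log p}p+\frac{\log|g(x)|}{\log N}\le\log\log N+B+O(1),
\]
so $p\mid g(x)$ with probability at most $1/4$ when $N$ is large.

We use the first bound for $k$ splitting indices, and $\beta_j\le1$ for the other indices. With probability at least $1/2$ we then have both $p\nmid g(x)$ and $W(x,p)\ge|T|^{-1}(\gamma p/(8k))^k$. Thus
\begin{equation}\label{point}
\E_p\,\frac{\mathbf 1_{p\nmid g(x)}W(x,p)}{p^k}\ge\frac{2c}{|T|}.
\end{equation}
By Lemma \ref{weights}, $\nu(p)\ge\sum_{x\in T}\mathbf 1_{p\nmid g(x)}W(x,p)$. By Lemma \ref{splitting}, \eqref{point} holds for at least $|T|/2$ points $x$. The proposition follows.
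\end{proof}

\section{The proof of Proposition \ref{piece}}\label{piecesection}

For $A\subseteq[N]^d$ and a positive integer $m$, let $\Phi(A,m)$ be the number of functions $A\to\Z/m\Z$ induced by polynomials in $\Z[x_1,\dots,x_d]$. Both of our auxiliary polynomials come from the following modular form of Siegel's pigeonhole argument.

\begin{lemma}\label{box}
Let $r$ be a positive integer and $N>d+1$. If $\Phi(A,m)\le N^{r^{d+1}/d!}$ for some $m\ge N^{3r}$, then a polynomial of complexity at most $r$ vanishes on $A$.
\end{lemma}

\begin{proof}
There are $(N^r+1)^{\binom{r+d}d}>N^{r^{d+1}/d!}$ polynomials of degree at most $r$ with coefficients in $[N^r]$, so two of them agree on $A$ modulo $m$. Their difference has complexity at most $r$. Its values on $A$ are multiples of $m$, and so are zero by \eqref{size}.
\end{proof}

We first take $m$ to be a product of small primes. This captures all of $S$, with a degree that grows slowly with $N$.

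\begin{lemma}\label{polylog}
Let $N$ be large, and suppose that $S\subseteq[N]^d$ satisfies $|[S]_p|\le\alpha p^{d-1}$ for every $p$. Then a polynomial of complexity at most $D=\lceil(\log N)^d\rceil$ vanishes on $S$.
\end{lemma}

\begin{proof}
The value of a polynomial modulo $p$ depends only on the class of its argument modulo $p$. So if $m$ is a product of distinct primes $p\le Y$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
\Phi(S,m)\le\prod_{p\mid m}p^{|[S]_p|}\le m^{\alpha Y^{d-1}} .
\end{equation}
Take $Y=4D\log N$ and $m=\prod_{p\le Y}p$. As $\log m\sim Y$, we have $N^{3D}\le m\le N^{5D}$. Hence $\Phi(S,m)\le N^{5\alpha D^d(4\log N)^{d-1}}$, which is at most $N^{D^{d+1}/d!}$ for large $N$. Now apply Lemma \ref{box}.
\end{proof}

Next we take $m$ to be a prime power. This makes the degree bounded, at the price of passing to a single residue class.

\begin{lemma}\label{local}
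Let $d\ge2$ and $0<\sigma\le1/2$, and put $r=\lceil d!\,(4/\sigma)^d\rceil$. Let $N$ be large in terms of $d$ and $\sigma$, and let $D\le N^\sigma/(\log N)^2$ be a positive integer. If a polynomial $F$ of complexity at most $D$ vanishes on $S\subseteq[N]^d$, then a polynomial of complexity at most $r$ vanishes on at least $N^{-(d+1)\sigma}|S|$ points of $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty, so that $s=\deg F\ge1$. Differentiating successively with respect to the variables of a monomial of $F$ of degree $s$, we obtain $F=F_0,F_1,\dots,F_s$, where each $F_j$ is a first partial derivative of $F_{j-1}$ and $F_s$ is a nonzero constant. On $[N]^d$ we have $|F_j|\le D^DN^{3D}\le N^{4D}$. Sort the points $x\in S$ by the least $j$ with $F_j(x)\ne0$. This gives an index $j\ge1$ and a set $S'\subseteq S$ with $|S'|\ge|S|/D$, on which $F_{j-1}$ vanishes and $F_j$ has no zero. After relabelling the variables, $F_j=\partial F_{j-1}/\partial x_d$.

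There are $\gg N^\sigma/\log N$ primes in $(N^\sigma,2N^\sigma]$. For each $x\in S'$, at most $4D/\sigma$ of them divide $F_j(x)$, which is fewer than half of them. So one of these primes, say $q$, satisfies $q\nmid F_j(x)$ for at least half of the $x\in S'$. Let $A$ consist of those of these points that lie in their most popular class modulo $q$. Then
\[
|A|\ge\frac{|S|}{2Dq^d}\ge N^{-(d+1)\sigma}|S| .
\]

Put $t=\lceil3r/\sigma\rceil\le4r/\sigma$ and $m=q^t\ge N^{3r}$. Fix $a\in A$ and use the variables $u=x-a$, all of which are divisible by $q$ on $A$. We claim that, as a function $A\to\Z/m\Z$, every monomial in $u_1,\dots,u_d$ is an integer combination of the monomials in $u_1,\dots,u_{d-1}$ of degree less than $t$.

To see this, write $F_{j-1}(a+u)=bu_d+H(u)$, where $b=F_j(a)$ is prime to $q$ and $H\in\Z[u]$ contains neither the monomial $1$ nor the monomial $u_d$. If $b'$ is an inverse of $b$ modulo $m$, then
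\begin{equation}\label{subst}
u_d\equiv-b'H(u)\pmod m\qquad\text{on }A .
\end{equation}
Define the \emph{order} of $u_1^{e_1}\cdots u_d^{e_d}$ to be $2(e_1+\dots+e_{d-1})+e_d$. Then $u_d$ has order $1$, while every monomial of $H$ has order at least $2$. So by applying \eqref{subst} to one factor $u_d$, we can replace any monomial involving $u_d$ by a combination of monomials of higher order. After finitely many replacements, every monomial still involving $u_d$ has order at least $2t$, and hence degree at least $t$. All monomials of degree at least $t$ vanish on $A$ modulo $q^t$, and the claim follows.

There are at most $t^{d-1}$ monomials in $u_1,\dots,u_{d-1}$ of degree less than $t$. Since $q\le N$, the claim gives
\[
\Phi(A,m)\le m^{t^{d-1}}=q^{t^d}\le N^{(4r/\sigma)^d}\le N^{r^{d+1}/d!} .
\]
By Lemma \ref{box}, a polynomial of complexity at most $r$ vanishes on $A$.
\end{proof}

Proposition \ref{piece} follows by applying Lemma \ref{polylog} and then Lemma \ref{local} with $\sigma=\delta/(d+1)$. This completes the proof of Theorems \ref{main} and \ref{strong}.

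\section{A further result}\label{further}

Walsh also shows that it is enough to assume the hypothesis for a dense set of small primes \cite[Theorem 2.4]{W1}. The argument above adapts to this setting.

\begin{theorem}\label{fewer}
Let $1\le k<d$, $\alpha,\kappa>0$ and $0<\gamma\le1/2$. Let $N$ be large, put $Q=N^\gamma$, and let $P$ be a set of primes $p\le Q$ with $w(P)\ge\kappa\log Q$. If $S\subseteq[N]^d$ satisfies $|[S]_p|\le\alpha p^k$ for all $p\in P$, then a polynomial of complexity $O_{d,k,\alpha,\kappa,\gamma}(1)$ vanishes at all but at most $(4dN)^{k-1}Q^{2d-1/(2d+1)}$ points of $S$.
\end{theorem}

For Walsh's choice $Q=N^{\varepsilon/(2d)}$, the number of exceptions is $o(N^{k-1+\varepsilon})$.

\begin{proof}
In \S\ref{sievesection}, draw $p$ from $P$ with probability proportional to $(\log p)/p$. The right side of \eqref{mean} becomes $2/(\kappa\gamma)$, and the probability that $p\mid g(x)$ still tends to $0$. So Proposition \ref{sieve} holds for this distribution with $c=\frac14(\kappa\gamma/(8k))^k$.

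It remains to replace Proposition \ref{piece}. The primes up to $Q^{\kappa/2}$ contribute at most $\frac\kappa2\log Q+O(1)$ to $w(P)$. Splitting the others into dyadic ranges, we find $Y\in[Q^{\kappa/2},Q]$ such that $P'=P\cap(Y/2,Y]$ has $w(P')\gg_\kappa1$. Hence $\sum_{p\in P'}\log p\gg_\kappa Y$. Put $D=\lceil(4\alpha\,d!\,Y^{d-1})^{1/d}\rceil$. Since $D\log N=o(Y)$ and $Y\le N$, some product $m$ of distinct primes of $P'$ lies in $[N^{3D},N^{4D}]$. By \eqref{crt},
\[
\Phi(S,m)\le N^{4\alpha DY^{d-1}}\le N^{D^{d+1}/d!}.
\]
By Lemma \ref{box}, a polynomial of complexity at most $D\ll_{d,\alpha}Q^{1-1/d}$ vanishes on $S$.

We may now apply Lemma \ref{local} to any subset of $S$, with $N^\sigma=Q^{1-2/(2d+1)}$. It gives a polynomial of bounded complexity vanishing on a proportion at least $N^{-(d+1)\sigma}=Q^{-d+1/(2d+1)}$ of that subset. Choose the polynomials $f_i$ of \S\ref{removing} in this way, with $K=\lfloor\alpha/c\rfloor+1$. If $|S_K|$ exceeded the stated bound, then $|Z_i|>(4dN)^{k-1}Q^d$ for all $i\le K$, and we would again reach the contradiction $Kc\le\alpha$.
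\end{proof}

\end{document}
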